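\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\poly}{\text{poly}}

\begin{document}

\title{Distributed Interactive Proofs for Planarity:\\ A Matter of Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a distributed interactive proof (DIP), the $n$ nodes of a network verify a property of the network by exchanging short messages with an untrusted prover. Gil and Parter (DISC 2025) gave $5$-round DIPs with proof size $O(\log\log n)$ for embedded planarity and $O(\log\log n+\log\Delta)$ for planarity, where $\Delta$ is the maximum degree. Their proof, like its later improvement (SODA 2026), passes through a chain of reductions to a sorting task on a path.

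We give a short direct proof. The verifier puts a random value on each edge, and the prover must express each value as the sum of labels on the two endpoints or on the two adjacent faces. By Euler's formula, there are enough labels exactly when the embedding is planar. The resulting bounds are also stronger. For constant soundness error:
\begin{itemize}
\item Three rounds suffice, with proof size $O(1)$ for embedded planarity and $O(\log\Delta)$ for planarity.
\item By a separate elementary argument, three rounds and proof size $O(1)$ suffice for outerplanar, path-outerplanar and series-parallel graphs, and for treewidth at most $2$.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

The nodes of a network cannot tell whether it is planar by looking at their neighborhoods. They can do so with the help of a prover, even one that they do not trust. If the prover speaks only once, as in a proof labeling scheme \cite{KKP10}, then $\Theta(\log n)$ bits per node are necessary and sufficient \cite{FFM21}. Gil and Parter \cite{GP25} showed that the \emph{distributed interactive proofs} of Kol, Oshman, and Saxena \cite{KOS18} do exponentially better. Their main theorem is that a planar embedding can be verified in five rounds with labels of $O(\log\log n)$ bits, and that planarity can be verified with $O(\log\Delta)$ more bits.

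Their proof has several layers. An Euler tour of a verified spanning tree turns the graph into a path with chords. A nesting protocol checks that the chords do not cross, provided that each node knows which of its chords go left. This knowledge is certified by a \emph{left-right sorting} protocol, which spreads positions over blocks of $\log n$ nodes and compares them by polynomial identity tests. A second paper by the same authors \cite{GP26} improves the sorting protocol and keeps the other layers. It achieves three rounds with the same proof size, or $O(\log^* n)$ rounds with constant proof size for embedded planarity.

\begin{question}
Can a planar embedding be verified directly, without ordering the nodes?
\end{question}

We show that it can. The protocol makes two checks, and its soundness follows by counting the challenges that the prover is able to answer.

\paragraph{Model.}
The model is that of \cite{GP25}. The verifier consists of the anonymous nodes of a connected graph $G$, and the prover sees the whole instance. In a prover round, each node receives a \emph{label}. In a verifier round, each node draws random bits and reveals them to the prover. At the end, each node decides from its input, its own random bits, its own labels, and the labels of the neighbor across each incident edge. The verifier \emph{accepts} if all nodes do.

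A protocol has \emph{perfect completeness} if on every yes-instance some (honest) prover is always accepted. It has \emph{soundness error} $\epsilon$ if on every no-instance every prover is accepted with probability at most $\epsilon$. The \emph{proof size} is the maximum length of an honest label. All protocols below have three rounds, in the order prover, verifier, prover.

\paragraph{Our Results.}
Let $k\geq 1$ be an integer known to the nodes. In the \emph{planar embedding} task, every node is given a cyclic order of its edges, and the question is whether these are the clockwise orders of some crossing-free drawing in the plane. In the \emph{planarity} task, no orders are given.

\begin{theorem}\label{thm:embedding}
Planar embedding has a $3$-round DIP with perfect completeness, soundness error $4^{-k}$, and proof size $O(k)$.
\end{theorem}

\begin{theorem}\label{thm:planarity}
Planarity has a $3$-round DIP with perfect completeness, soundness error $4^{-k}$, and proof size $O(k+\log\Delta)$.
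\end{theorem}

Taking $k=\Theta(\log\log n)$ gives error $1/\poly\log n$ and proves \cite[Theorems 1.4 and 1.5]{GP25}, with two rounds to spare. Taking $k=1$ gives a constant number of rounds and of bits for planar embedding. This answers a question of \cite{GP26}, which asks whether $O(\log^* n)$ bits can be reached in a constant number of rounds.

The whole proof of these two theorems is in Sections \ref{sec:prelim} and \ref{sec:planar}. The remaining sections use a different argument to recover the other four upper bounds of \cite{GP25}.

\begin{theorem}\label{thm:families}
Each of the following families has a $3$-round DIP with perfect completeness, soundness error $2^{-k}$, and proof size $O(k)$: (1) outerplanar graphs; (2) graphs of treewidth at most $2$; (3) path-outerplanar graphs; and (4) series-parallel graphs.
\end{theorem}

The one-round lower bound of \cite{GP25} is an independent result, which we do not revisit.

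\paragraph{Open problems.}
We do not settle whether the $\log\Delta$ term is needed for planarity, or whether two rounds allow proof size $o(\log n)$. Both questions go back to \cite{GP25}.

\subsection{Additional Related Work}

\paragraph{Euler's formula.}
Esperet and L\'ev\^eque \cite{EL22} certify planarity and bounded genus without interaction, by counting nodes, edges and faces with $O(\log n)$-bit counters. We follow them in using Euler's formula and in keeping a value for each face on its boundary edges. The new step is to test the formula without computing any of its terms. Our completeness proof uses the classical tree--cotree decomposition, which goes back to von Staudt (see \cite{Epp03}). In a different model, Benjamini and Lov\'asz \cite{BL02} recover the genus from a random linear process on the edges.

\paragraph{Random challenges.}
Showing that a set is large by asking the prover to hit a random target is the idea of Goldwasser and Sipser \cite{GS86}. Naor, Parter, and Yogev \cite{NPY20} verify spanning trees with constant-size labels through sums of random bits along the tree. A related test, in which acyclicity is the surjectivity of an XOR map, appears in alternating local certification \cite{MRST26}. Our main protocol can be viewed as the test of \cite{NPY20} run on a graph and its dual at once.

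\paragraph{Bounded treewidth.}
Section \ref{sec:outerplanar} routes the edges of an elimination tree through the network with low congestion. Cook, Kim, and Masa\v{r}\'ik \cite{CKM25}, building on \cite{BP16}, use this idea to obtain $O(\log n)$-bit certificates for any fixed treewidth. We need only width $2$, for which we give a direct construction.

\section{Preliminaries and Definitions}\label{sec:prelim}

\paragraph{Conventions.}
The graph $G=(V,E)$ is simple and connected, with at least two nodes. We write $A=\{0,1\}^k$, and $+$ denotes bitwise XOR on $A$. A node that sees a malformed label rejects.

\paragraph{Faces.}
Each edge $uv$ has two \emph{darts}, $(u,v)$ and $(v,u)$. A \emph{rotation system} $\rho$ consists of a cyclic order of the edges at each node. The \emph{successor} of the dart $(u,v)$ is the dart $(v,w)$ such that $vw$ follows $vu$ in the order at $v$. The successor map permutes the darts. Its cycles are the \emph{faces}, and $F$ denotes the set of faces. We use Euler's formula in the following standard form.

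\begin{lemma}[see {\cite[Chapter 3]{MT01}}]\label{lem:euler}
For every rotation system $\rho$ of $G$, there is an integer $g\geq 0$ with $|V|-|E|+|F|=2-2g$. Moreover, $g=0$ if and only if $\rho$ is a planar embedding, in which case the faces are the boundary walks of the regions of the drawing.
\end{lemma}

The \emph{dual} of an edge $uv$ joins the face of $(u,v)$ to the face of $(v,u)$.

\begin{lemma}[Tree--cotree]\label{lem:cotree}
If $\rho$ is a planar embedding and $T$ is a spanning tree of $G$, then the duals of the edges in $E-T$ form a spanning tree on $F$.
\end{lemma}
\begin{proof}
A drawn tree does not separate the plane, so any two regions are joined by a curve that avoids $T$. Hence these dual edges connect $F$. Their number is $|E|-|V|+1=|F|-1$.
\end{proof}

\paragraph{Edge-labels.}
We want the prover to write labels on edges, readable by both endpoints. As in \cite{GP25}, the label of an edge is stored at one of its endpoints. The contract-and-color idea in the next proof comes from \cite{BFZ24,GP25}.

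\begin{lemma}\label{lem:slots}
There is a deterministic local test on $O(1)$-bit node labels with the following properties.
\begin{enumerate}
\item In any graph, a labeling that passes the test assigns to each edge an \emph{owner} among its endpoints and a \emph{slot} in $\{1,\dots,5\}$. Both endpoints know the owner and the slot, and edges with the same owner have different slots.
\item Every planar graph has a labeling that passes the test.
\end{enumerate}
\end{lemma}
\begin{proof}
The label of $u$ is a color $c(u)$ from a fixed palette and a list of at most five distinct colors. Node $u$ owns $uv$ if $c(v)$ is on its list, and the slot is the position of $c(v)$ there. Each node tests that each of its edges has exactly one owner, and that the edges it owns have different slots. This gives (1).

Every planar graph has a node of degree at most $5$. So its nodes can be ordered so that each has at most five later neighbors, and in particular it is $6$-colorable. Direct each edge of $G$ to its later endpoint. For (2), it suffices to find a coloring such that, whenever $u\to v$, no other neighbor of $u$ has the color of $v$. Each node then lists the colors of its out-neighbors.

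For each $i\leq 5$, the $i$-th outgoing edges of the nodes form a rooted forest. Split its edges by the parity of the depth of their tails. This partitions $E$ into ten spanning forests of stars, with edges directed from leaves to centers. For each of the ten, contract its stars in $G$ and properly $6$-color the resulting planar graph. Let $c(u)$ record, for each of the ten, the color of $u$'s star and whether $u$ is its center. Now let $u\to v$, and let $w$ be a neighbor of $u$ with $c(w)=c(v)$. In the forest that contains $uv$, adjacent stars have different colors, so $w$ is in the star of $u$. It is also a center, so $w=v$.
\end{proof}

All of our protocols send these labels in the first round and apply the test. Each node label has five extra fields, and the label of an edge is placed in the field of its owner given by its slot. Anything written about the two endpoints or the two darts of an edge is listed with the owner first. Since all of our yes-instances are planar, edge-labels cost only a constant factor.

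\section{Technical Overview}\label{sec:overview}

\paragraph{Planar embedding.}
Write Euler's formula as
\[
(|V|-1)+(|F|-1)=|E|-2g .
\]
Computing either side takes $\log n$-bit counters. Instead, we read the left side as a number of unknowns and $|E|$ as a number of equations. There is one unknown for each node and one for each face. Each edge prescribes a random value for the sum of two unknowns: those of its endpoints, or those of its faces. The prover chooses between the two options before it sees the random values. A common shift of all node unknowns, or of all face unknowns, has no effect, which accounts for the two $-1$ terms.

If $g=0$, the prover can arrange the equations into two trees, and then they are always solvable. If $g>0$, there are more equations than effective unknowns whatever the prover chooses, so a random right-hand side is unlikely to be solvable. In particular, the verifier never has to check that the prover chose a tree.

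\paragraph{The other families.}
Here we cannot afford the $\log\Delta$ bits of an embedding. We use the fact that these graphs can be built by attaching each new node to at most two earlier ones. The prover commits to such a construction, and the nodes check it with short random names.

\section{Planar Embedding and Planarity}\label{sec:planar}

\paragraph{The protocol.}
Let $\rho$ be the given rotation system.
\begin{enumerate}
\item The prover marks a set $T\subseteq E$, using one bit per edge.
\item Each node draws five independent uniform elements of $A$, one per slot. Let $x(e)$ be the element drawn by the owner of $e$ for the slot of $e$.
\item The prover gives each node $v$ a value $a(v)\in A$. On each edge $uv$, it writes two values $b(u,v),b(v,u)\in A$.
\end{enumerate}
The verifier makes two checks.
\begin{itemize}
\item[(C1)] Each node $v$ checks that $b(u,v)=b(v,w)$ for every dart $(u,v)$ entering $v$ and its successor $(v,w)$.
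\item[(C2)] The owner of each edge $uv$ checks that
\[
x(uv)=\begin{cases}
a(u)+a(v) & \text{if } uv\in T,\\
b(u,v)+b(v,u) & \text{if } uv\notin T.
\end{cases}
\]
\end{itemize}
For (C1), a node needs only its own cyclic order and the labels of its edges. For (C2), the owner needs only labels that it sees and its own random bits. Note that (C1) holds at all nodes if and only if $b$ is constant on every face.

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
Each node receives $O(1)$ bits in the first round and $11k$ bits in the third.

\emph{Completeness.} Let $\rho$ be a planar embedding. The prover marks a spanning tree $T$. Given $x$, it sets $a=0$ at one node and extends $a$ along $T$ so that (C2) holds on $T$. It also gives one face the value $0$, and extends along the dual tree of Lemma \ref{lem:cotree} so that the values of the two faces of each $e\notin T$ sum to $x(e)$. Each dart receives the value of its face. Both checks pass.

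\emph{Soundness.} Suppose that $\rho$ is not a planar embedding, so that $g\geq1$. Fix any first message that passes the test of Lemma \ref{lem:slots}. This fixes $T$, and $x$ is then uniform in $A^E$. If the verifier accepts, then by (C1) we may view $b$ as a function on $F$, and by (C2) the pair $(a,b)\in A^V\times A^F$ determines $x$. Adding a constant to $a$, or to $b$, does not change the sums in (C2). So we may assume that $a$ vanishes at a fixed node and $b$ vanishes at a fixed face. The number of challenges $x$ that have an accepted answer is therefore at most
\[
|A|^{(|V|-1)+(|F|-1)}=|A|^{|E|-2g}.
\]
Hence the verifier accepts with probability at most $|A|^{-2g}\leq 4^{-k}$.
\end{proof}

For planarity, the prover supplies the rotation system, as in \cite{EL22,GP25}.

\begin{proof}[Proof of Theorem \ref{thm:planarity}]
In the first round, the prover also writes on each edge its positions in the cyclic orders at its two endpoints. This takes $O(\log\Delta)$ bits. Each node $v$ checks that its edges receive each of the positions $0,\dots,\deg(v)-1$ exactly once. The positions then define a rotation system $\rho$, fixed before any random bit is drawn, and the protocol above is run on $\rho$. If $G$ is planar, the prover picks a planar embedding. If not, every $\rho$ has $g\geq1$, and the same soundness bound applies.
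\end{proof}

\section{Outerplanarity and Graphs of Treewidth at Most 2}\label{sec:outerplanar}

We use two standard facts. A graph of treewidth at most $2$ contains no subdivision of $K_4$, and an outerplanar graph contains no subdivision of $K_4$ or $K_{2,3}$.

A \emph{scheme} is a rooted forest on $V$, not necessarily a subgraph of $G$, in which each non-root node has a \emph{type} in $\{0,1,2\}$. For a root $r$, put $p(r)=q(r)=r$. For a node $v$ with parent $u$, put $p(v)=u$, and let $q(v)$ be $u$, $p(u)$ or $q(u)$ according to whether $v$ has type $0$, $1$ or $2$. The scheme \emph{covers} $G$ if every edge of $G$ joins some node $v$ to $p(v)$ or to $q(v)$. It is \emph{thin} if every node has at most one child of type $1$ and at most one of type $2$.

\begin{lemma}\label{lem:sound}
If a scheme covers $G$, then $G$ has treewidth at most $2$. If a thin scheme covers $G$, then $G$ is outerplanar.
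\end{lemma}
\begin{proof}
Build a supergraph of $G$ by inserting the nodes, parents first, and joining each non-root $v$ to $\{p(v),q(v)\}$. This set is a single node or an edge that is already present, so the treewidth stays at most $2$.

If the scheme is thin, we maintain a drawing with all nodes on the outer face. Call a side of an edge \emph{free} if it borders the outer face. A node attached to a single node is drawn in the outer face, and its edge has two free sides. A node attached to an edge is drawn next to a free side of that edge. This uses up only that side, and each of the two new edges has one free side. In both cases the new node $u$ brings two free sides, one on the edge to $p(u)$ and one on the edge to $q(u)$. Reserve them for its children of types $1$ and $2$, respectively. Then a free side is available whenever one is needed.
\end{proof}

A \emph{route} for a non-root node $v$ is a path in $G$ from $v$ to $p(v)$.

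\begin{lemma}\label{lem:complete}
If $G$ contains no subdivision of $K_4$, then it has a covering scheme and routes for all non-root nodes whose interiors are pairwise disjoint. If $G$ is outerplanar, the scheme can be taken to be thin, with every route a single edge.
\end{lemma}
\begin{proof}
A \emph{piece} is a triple $(C,s,t)$, possibly with $s=t$, such that $C$ is a nonempty connected set of nodes, its set of outside neighbors is $\{s,t\}$, and $G-C$ has an $s$--$t$ path. If $s\neq t$, a \emph{crossing} is an $s$--$t$ path whose interior is nonempty and lies in $C$. In this case some node of $C$, called a \emph{bottleneck}, lies on all crossings. Otherwise, Menger's theorem gives two internally disjoint crossings. Together with a shortest path in $C$ between their interiors and an $s$--$t$ path in $G-C$, they form a subdivision of $K_4$.

Choose a root $r$, and process the piece $(C,r,r)$ for each component $C$ of $G-r$. When a piece $(C,s,t)$ is processed, $s$ is already in the scheme and $t\in\{s,p(s),q(s)\}$. We show by induction on $|C|$ that we can place $C$ below $s$, cover all edges that meet $C$, and give the nodes of $C$ routes with disjoint interiors inside $C$. If $s\neq t$, we also leave a \emph{spare} crossing, whose interior is disjoint from the interiors of these routes.

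\emph{The scheme.} If $s=t$, let $w$ be any neighbor of $s$ in $C$. Otherwise, let $w$ be the first bottleneck along some fixed crossing from $s$ to $t$. Make $w$ a child of $s$, of a type that gives $q(w)=t$. This covers the edges $ws$ and $wt$, if present.

Each component $D$ of $C-w$ is adjacent to $w$ and, by the choice of $w$, to at most one node of $\{s,t\}$. So its set of outside neighbors is $\{w,y\}$ for some $y\in\{w,s,t\}=\{w,p(w),q(w)\}$. For $y\in\{s,t\}$, there is a $w$--$y$ path $Q_y$ that avoids all components adjacent to $y$. If $s=t$, take the edge $ws$. Otherwise, follow a crossing from $w$ to the other node of $\{s,t\}$, and return to $y$ outside $C$. Thus each $(D,w,y)$ is a piece, and we process it recursively.

\emph{The routes.} If $s=t$, the route of $w$ is the edge $ws$. Suppose that $s\neq t$. Since a crossing passes through $w$,
\begin{equation}\label{eq:support}
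\text{for each $y\in\{s,t\}$, either $wy\in E$ or there is a piece $(D,w,y)$ as above.}
\end{equation}
If $ws\notin E$, there are at least two pieces $(D,w,s)$. Indeed, if there were only one, its bottleneck would precede $w$ on every crossing of $C$, contrary to the choice of $w$. We thus have two $w$--$s$ paths with disjoint interiors: the edge $ws$ taken twice, or the spare crossings of two pieces. One is the route of $w$. We extend the other to the spare crossing of $C$, using the edge $wt$ or the spare crossing of a piece $(D,w,t)$.

\emph{Outerplanar graphs.} If $s\neq t$ and $y\in\{s,t\}$, then crossings of two pieces $(D,w,y)$ would form a subdivision of $K_{2,3}$ with $Q_y$. So $w$ has at most one child of each of the types $1$ and $2$, and by the previous paragraph its route is the edge $ws$. If $s=t$, then three pieces $(D,w,s)$ would give a subdivision of $K_{2,3}$. So there are at most two, and since $p(w)=q(w)=s$, we may use type $1$ for one and type $2$ for the other. All pieces $(D,w,w)$ use type $0$.
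\end{proof}

\paragraph{The cycle test.}
This test is due to \cite{NPY20}. Suppose that each node hosts a constant number of \emph{agents}, and that the first message gives each agent at most one \emph{pointer} to an agent at a neighboring node. A pointer is written on the edge that it crosses. Each agent $\alpha$ draws a uniform $x(\alpha)\in A$, and the prover replies with $z(\alpha)\in A$. If $\alpha$ points to $\beta$, it checks that $z(\alpha)+z(\beta)=x(\alpha)$. If the pointers have no directed cycle, they form a forest and the prover can always pass. Otherwise, passing requires the values $x(\alpha)$ on a fixed cycle to sum to $0$, which has probability $2^{-k}$.

\begin{proof}[Proof of Theorem \ref{thm:families}, parts (1) and (2)]
Each node hosts two agents: itself and a \emph{relay}. In the first round, the prover sends the types and the pointers. The honest prover uses Lemma \ref{lem:complete}, and lets the pointers lead from each non-root $v$ to $p(v)$ through the relays of the interior nodes of its route. The nodes check that every relay that is pointed to has a pointer, and they run the cycle test. For outerplanarity, they also check that no relay has a pointer, and that each node is pointed to by at most one node of type $1$ and at most one of type $2$.

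In the third round, the prover also gives each agent a triple $L=(L_0,L_1,L_2)\in A^3$. The checks are as follows.
\begin{enumerate}
\item A node $v$ with no pointer has $L(v)=(x(v),x(v),x(v))$.
\item A node $v$ of type $i$ that points to $\beta$ has $L(v)=(x(v),L_0(\beta),L_i(\beta))$.
\item A relay that points to $\beta$ has the same triple as $\beta$.
\item Every edge $uv$ has $L_0(u)\in\{L_1(v),L_2(v)\}$ or $L_0(v)\in\{L_1(u),L_2(u)\}$.
\end{enumerate}
If the pointers contain a cycle, the verifier accepts with probability at most $2^{-k}$. Otherwise, a first message that passes its checks defines a scheme, in which the parent of $v$ is the first non-relay agent reached from $v$. In the outerplanarity protocol, this scheme is thin. By induction from the roots, checks 1--3 can always be satisfied, and they force
\[
L(v)=\bigl(x(v),\,x(p(v)),\,x(q(v))\bigr)\qquad\text{for every node } v .
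\]
If the scheme covers $G$, then check 4 passes, which gives completeness. On a no-instance, Lemma \ref{lem:sound} gives an uncovered edge $uv$, determined by the first message. Check 4 at $uv$ then requires one of four equalities, each between the random values of two distinct nodes. This has probability at most $4\cdot2^{-k}$. Replacing $k$ by $k+2$ gives the stated error.
\end{proof}

\section{Path-outerplanarity and Series-Parallel Graphs}\label{sec:sp}

Both remaining protocols let the prover choose distinct nodes $s,t$, and then run a protocol of Section \ref{sec:outerplanar} on $G+st$. If $st\in E$, this graph is $G$ itself.

\paragraph{Adding an edge.}
To \emph{broadcast} a value, the prover gives a copy to every node, and neighbors check that their copies agree. We verify the choice of $s$ as a leader (cf.\ \cite{NPY20}). In the first round, the prover marks $s$ and sends a separate set of pointers, forming a spanning tree directed towards $s$. The nodes check that exactly the unmarked nodes have such a pointer, and run the cycle test. In addition, each marked node draws an element of $A$ and compares it with one value that the prover broadcasts. If no node is marked, there is a cycle. If two are marked, their draws must agree. Either way, the verifier accepts with probability at most $2^{-k}$.

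The same is done for $t$, and no node may carry both marks. Finally, in each of its rounds, the prover broadcasts the labels that $s$ and $t$ receive in the protocol on $G+st$, and these two nodes check the copies of their own labels. Now $s$ and $t$ can act as neighbors.

\paragraph{Path-outerplanar graphs.}
A graph is \emph{path-outerplanar} if it has a Hamiltonian path $P$ with no two edges $uv,u'v'$ that satisfy $u<u'<v<v'$ in the order of $P$.

\begin{proof}[Proof of Theorem \ref{thm:families}, part (3)]
The nodes check that, in the tree directed towards $s$, each node has at most one child and $t$ has none. The tree is then a Hamiltonian path $P$ with ends $s$ and $t$. They run the outerplanarity protocol on $G+st$. If no two edges interleave along $P$, then all edges outside $P$, including $st$, can be drawn above $P$ without crossings, so $G+st$ is outerplanar. If two edges interleave, they form a subdivision of $K_4$ with the cycle $P+st$, so $G+st$ is not outerplanar.
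\end{proof}

\paragraph{Series-parallel graphs.}
A graph is \emph{series-parallel} if, for some terminals $s,t$, it can be built from single edges by series and parallel compositions of two-terminal graphs. This is equivalent to the ear-decomposition definition used in \cite{GP25}, by \cite{Epp92}. For such a graph, $G+st$ has no cut node and no subdivision of $K_4$ \cite{Duf65,Epp92}.

\begin{proof}[Proof of Theorem \ref{thm:families}, part (4)]
Call a scheme covering $G+st$ \emph{tight} if $s$ is the only root, $t$ is its only child, and every other node $v$
\begin{itemize}
\item has type $1$ or $2$;
\item is adjacent to $p(v)$ or has a child of type $1$; and
\item is adjacent to $q(v)$ or has a child of type $2$.
\end{itemize}
Suppose that $G$ is series-parallel with terminals $s,t$. Apply the construction of Lemma \ref{lem:complete} to $G+st$ with root $s$, choosing $w=t$ in the first step. There is no cut node, so there is only one initial piece, and every later piece has two distinct outside neighbors. By \eqref{eq:support}, the scheme is tight.

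Conversely, take a tight scheme. For $v\notin\{s,t\}$ we have $p(v)\neq q(v)$. Let $G_v$ consist of the edges that meet the subtree of $v$. By induction from the leaves, $G_v$ is series-parallel with terminals $p(v),q(v)$, and its other nodes are those of the subtree. Indeed, compose in parallel the edge from $v$ to $p(v)$, if present, and the graphs $G_u$ for the children $u$ of type $1$. Do the same for $q(v)$ and type $2$. Both results are nonempty, and $G_v$ is their series composition at $v$. Finally, $G$ is the parallel composition of the graphs $G_u$ for the children $u$ of $t$, and of the edge $st$ if $st\in E$.

It remains to add a tightness check to the treewidth protocol on $G+st$. The nodes check that $s$ is the only node with no pointer, that $t$ is the only agent pointing to $s$, and that all other nodes have type $1$ or $2$. In the first round, each relay that has a pointer also receives a type (honestly, that of the node whose route it serves). It checks that some agent of the same type points to it. When the pointers are acyclic, tracing them backwards shows that a node pointed to by an agent of type $i$ has a child of type $i$.

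If $v\notin\{s,t\}$ is pointed to by no agent of type $i\in\{1,2\}$, then the first message must designate an edge $vu$ for the pair $(v,i)$, and $v$ checks that $L_0(u)=L_i(v)$. The honest prover designates the edge to $p(v)$ for $i=1$, and the edge to $q(v)$ for $i=2$. Any other edge passes with probability at most $2^{-k}$. So on a no-instance, every first message leads to acceptance with probability at most $2^{-k}$.
\end{proof}

\end{document}
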